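\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Elusive groups and their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transitive permutation group is called \emph{elusive} if each of its elements of prime order
fixes a point. Examples were found by Fein, Kantor and Schacher in 1981, and in 2002
Cameron, Giudici, Jones, Kantor, Klin, Maru\v si\v c and Nowitz asked whether the degrees
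of elusive groups form a set of density zero. In this paper we prove that they do.
More precisely, for large $x$ the number $E(x)$ of such degrees up to $x$ satisfies
$$
x\exp\bigl(-4\sqrt{\log x\,\log\log x}\,\bigr)\ \le\ E(x)\ =\ O\Bigl(\frac{x\log\log x}{\log x}\Bigr).
$$
We also construct an elusive group of square-free degree, and show that for almost all $n$,
every vertex-transitive graph of order $n$ has a semiregular automorphism with at most
$\exp((\log\log n)^2)$ cycles.
\end{abstract}

\section{Introduction}
\label{intro}

By a classical theorem of Jordan, every finite transitive permutation group of degree $n>1$
contains a \emph{derangement}, that is, an element with no fixed points.
Fein, Kantor and Schacher \cite{FKS} proved that the derangement can be chosen to have
prime-power order, but not always prime order. For example, if $p$ is a Mersenne prime, then
$\AGL(1,p^2)$ has no derangement of prime order on the $p(p+1)$ lines of the affine plane.
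A transitive group of degree $n>1$ with no derangement of prime order is said to be
\emph{elusive}, and we then call $n$ an \emph{elusive degree}.

Much of the interest in these groups comes from graphs. In 1981 Maru\v si\v c \cite{Marusic}
asked whether every vertex-transitive digraph has a non-trivial \emph{semiregular} automorphism
(one whose cycles all have the same length), or equivalently, whether its automorphism group
fails to be elusive. This question grew into the Polycirculant Conjecture, which was
recently disproved by Freedman and Lee \cite{FL}.

The systematic study of elusive groups began with Cameron, Giudici, Jones, Kantor, Klin,
Maru\v si\v c and Nowitz \cite{Seven}. They showed that the set of elusive degrees is closed under
multiplication, and asked whether it has density zero.
Since then, Giudici has classified the quasiprimitive elusive groups \cite{Giudici1} and
given further constructions \cite{Giudici2}, and Chen, Lee, Mitrovi\'c, O'Brien and Xia \cite{Chen}
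have found the first examples of odd and of twice odd degree. These constructions rely on
Mersenne primes or on particular small groups.

Less is known about which degrees can be ruled out. Maru\v si\v c \cite{Marusic} excluded prime
powers, and the numbers $mp$ with $p$ prime and $m\le p$. This bounds the upper density of the
elusive degrees by $1-\log 2$, and we know of no better published bound.
Dobson and Spiga \cite{DS}, building on \cite{DM}, excluded all products of distinct primes from a
certain sparse infinite set. They also pointed out that the existence of elusive groups of
square-free degree was unsettled, although such a group cannot be the full automorphism group of a
graph \cite{DMMN}.

Here we answer both questions. We prove that the number of elusive degrees up to $x$ is
$O(x\log\log x/\log x)$, so that the density is zero (Theorem~\ref{thm:density}).
In particular, the Polycirculant Conjecture is true for almost all orders.
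On the other hand, the number of elusive degrees up to $x$ is $x^{1-o(1)}$, every positive integer
divides one of them (Corollary~\ref{cor:lower}), and one of them is square-free
(Theorem~\ref{thm:squarefree}).

Our starting point is the analysis of $GI$-graphs by Conder, Pisanski and \v Zitnik \cite{CPZ}.
The vertices $(s,v)$ of a $GI$-graph lie in \emph{layers}, each of which is a copy of a cyclic group.
The \emph{rotation} $(s,v)\mapsto(s,v+1)$ is a semiregular automorphism, and there may also be
automorphisms $(s,v)\mapsto(\alpha(s),av)$ that permute the layers and act on them by a
\emph{multiplier} $a$. Such a map can move every layer, and yet have a non-trivial power that fixes all
the vertices $(s,0)$. In \cite{CPZ} this is what prevents many vertex-transitive
$GI$-graphs from being Cayley graphs.

We use this idea in both directions. In Section~\ref{constructions} we use multipliers to give fixed
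points to elements of all prime orders at once. In Sections~\ref{groups} and~\ref{density} we show that
for most degrees, no element of large prime order can act like a multiplier, and that derangements
of prime order then exist. In Section~\ref{graphs} the absence of multipliers lets us
assemble a rotation with very few layers, in any vertex-transitive graph of almost any order.

The strategy of restricting the divisors of $n$ so that few primitive groups are available is borrowed
from \cite{DS}. The classification of finite simple groups enters only through
Theorem~\ref{thm:CNT}.

\section{Generic integers and their properties}
\label{generic}

All groups and graphs are finite. We call a primitive group of degree $d$ \emph{standard} if it is
\begin{itemize}
\item[(a)] $A_d$ or $S_d$, or
\item[(b)] a subgroup of $\AGL(1,d)$, where $d$ is prime, or
\item[(c)] $\PSL(2,\ell)$ or $\PGL(2,\ell)$ acting on the projective line, where $\ell=d-1$ is prime.
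\end{itemize}
Let $\cD$ be the set of degrees of non-standard primitive groups. For $d\ge5$ this set contains
$d^2$ and $d(d-1)/2$, because of the product action of $S_d\wr S_2$ and the action of $S_d$ on pairs.

Cameron, Neumann and Teague \cite{CNT} showed that the primitive groups not of kind (a) have
$2\pi(x)+(1+\sqrt2)\sqrt x+O(\sqrt x/\log x)$ different degrees up to $x$. Their proof counts the
families of primitive groups separately. Kinds (b) and (c) account for the main term, and the
estimates for the remaining families give the following.

\begin{Theorem}[\cite{CNT}]
\label{thm:CNT}
The number of elements of $\cD$ not exceeding $x$ is $O(\sqrt x)$.
\end{Theorem}

Now let $y\ge10$ be an integer. We say that a positive integer $n$ is \emph{$y$-generic} if
\begin{itemize}
\item[(G1)] no divisor of $n$ greater than $y$ belongs to $\cD$, and
\item[(G2)] whenever a prime $p>y$ and an integer $d>y$ both divide $n$, the prime $p$ does not divide
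$(d-1)(d-2)$.
\end{itemize}
Note that (G1) implies that $p^2\nmid n$ for every prime $p>y$.

\begin{Proposition}
\label{propn:generic}
If $y\ge(\log x)^2$, then all but $O(x/\log x)$ of the integers $n\le x$ are $y$-generic.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:CNT} and partial summation, the sum of $1/d$ over all $d\in\cD$ with $d>y$ is
$O(1/\sqrt y)$. Hence (G1) fails for $O(x/\sqrt y)$ integers $n\le x$.
If (G2) fails, then $d=kp+1$ or $kp+2$ for some $k\ge1$, and $pd$ divides $n$. The number of such
$n\le x$ is at most
$$
\sum_{p>y}\ \sum_{k\le x}\frac{2x}{kp^2}=O\Bigl(\frac{x\log x}{y}\Bigr). \qedhere
$$
\end{proof}

We need one more result from number theory. Write $n=p_1p_2\cdots p_k$ with primes
$p_1\le p_2\le\dots\le p_k$, and call $n$ \emph{$y$-dense} if $p_j\le y\,p_1\cdots p_{j-1}$ for all $j$.
By a lemma of Tenenbaum \cite{Tenenbaum}, this says exactly that the ratio of any two consecutive
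divisors of $n$ is at most $y$. Such integers were counted by Saias.

\begin{Theorem}[\cite{Saias}]
\label{thm:saias}
Uniformly for $2\le y\le x$, the number of $y$-dense integers $n\le x$ is $O(x\log y/\log x)$.
\end{Theorem}

\section{Elusive groups from layers and multipliers}
\label{constructions}

Each of the groups in this section has an abelian normal subgroup whose orbits are cyclic layers.
We keep this subgroup small enough for each of its elements of prime order to fix some layer pointwise,
and we use a multiplier to deal with the elements that permute the layers.

\subsection{Degrees with prescribed divisors}

\begin{Theorem}
\label{thm:smooth}
Let $q\ge4$ be a power of $2$, and let $w$ be any odd positive integer whose prime factors are all less
than $q$. Then there is a soluble elusive group of degree $w\,q(q-1)^4/2$.
\end{Theorem}
\begin{proof}
Put $u=w(q-1)^3$, and let $m$ be the product of the distinct primes dividing $q-1$.
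We define a unit $a\in\bZ_u$ by the Chinese Remainder Theorem. Let $p^e$ and $p^k$ be the exact powers
of a prime divisor $p$ of $u$ in $u$ and in $q-1$ respectively.
If $k=0$, take $a\equiv1$ mod $p^e$. If $k\ge1$, then $p$ is odd and $e\ge k+2$, so we may take $a$ to
have order $p^{k+1}$ mod $p^e$. Then $a$ has order $(q-1)m$, which is odd.

Let $\Omega$ be the set of all triples $(s,t,v)$, where $s$ and $t$ are distinct elements of $\bF_q$
and $v\in\bZ_u$, with $(s,t,v)$ identified with $(t,s,-v)$. Thus $\Omega$ has one layer of size $u$ for
each unordered pair $\{s,t\}$, and $|\Omega|=w\,q(q-1)^4/2$.
Fix a generator $\omega$ of $\bF_q^{\,*}$, and let $G$ consist of all the maps
$$
g:\ (s,t,v)\ \mapsto\ (\,\omega^i s+c,\ \ \omega^i t+c,\ \ a^i v+f(s)-f(t)\,),
$$
where $i\in\bZ_{(q-1)m}$, $c\in\bF_q$, and $f$ is a function from $\bF_q$ to $\bZ_u$.
These maps respect the identification, and form a transitive group on $\Omega$.
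The action of $g$ on the layers determines $\omega^i$ and $c$, and its action on any one layer then
determines $a^i$. Hence $g\mapsto i$ is a well-defined homomorphism from $G$ to $\bZ_{(q-1)m}$.
Its kernel is metabelian, so $G$ is soluble.

Now suppose $g$ has prime order $p$. Then $(q-1)m$ divides $pi$, and so $q-1$ divides $i$.
Thus $\omega^i=1$, and $b=a^i$ satisfies $b^p=1$.

If $c\ne0$, then $p=2$, and therefore $b=1$. In this case $g$ takes $(0,c,v)$ to
$$
(c,\,0,\,v+f(0)-f(c))=(0,\,c,\,f(c)-f(0)-v),
$$
and because $u$ is odd, it has a fixed point in this layer.

Suppose instead that $c=0$. We claim that $1+b+\dots+b^{p-1}=p$ in $\bZ_u$. This is clear if $b=1$.
Otherwise $p$ divides $q-1$, and by the choice of $a$ we have $b=1+\lambda u/p$ for some integer $\lambda$.
As $p^2$ divides $u$, it follows that $b^j=1+j\lambda u/p$ for all $j$, and the claim holds because
$p$ is odd. Hence $g^p=1$ gives $p(f(s)-f(t))=0$ for all $s$ and $t$.
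So $f$ takes at most $\gcd(p,u)$ values, and this number is less than $q$.
Thus $f(s)=f(t)$ for some $s\ne t$, and then $g$ fixes $(s,t,0)$.
\end{proof}

The smallest of these groups has degree $162$. From now on, $E(x)$ denotes the number of elusive
degrees not exceeding $x$.

\begin{Corollary}
\label{cor:lower}
Every positive integer divides an elusive degree, and for all large $x$,
$$
E(x)\ \ge\ x\exp\bigl(-4\sqrt{\log x\,\log\log x}\,\bigr).
$$
\end{Corollary}
\begin{proof}
For the first part, take $w$ to be the odd part of the given integer, and $q$ sufficiently large.

For the second, put $L=\sqrt{\log x\,\log\log x}$, let $q$ be the power of $2$ with
$e^{L/3}\le q<2e^{L/3}$, and put $z=x/q^5$ and $U=\log z/\log q$.
By the theorem of Canfield, Erd\H os and Pomerance \cite{CEP}, which applies when $U\to\infty$ and
$q\ge(\log z)^2$, the number of integers up to $z$ with no prime factor greater than $q$ is
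$$
z\,U^{-(1+o(1))U}=x\exp\bigl(-(\tfrac53+\tfrac32+o(1))L\bigr).
$$
At most $1+\log_2x$ of these have any given odd part $w$, and each such $w$ gives a different elusive
degree $w\,q(q-1)^4/2\le x$. Since $\frac53+\frac32<4$, the bound follows.
\end{proof}

\subsection{A square-free degree}

Our second construction shares with the examples in \cite{FKS} the use of the $r+1$ lines through the
origin to cover the plane over $\bF_r$. We use three such planes, chosen so that the primes dividing
the numbers $r+1$ can act as multipliers.

\begin{Theorem}
\label{thm:squarefree}
There is a metabelian elusive group of degree $2\cdot3\cdot5\cdot7\cdot13\cdot29\cdot41$.
\end{Theorem}
\begin{proof}
Let $(r,k)$ run through the pairs $(13,3)$, $(29,7)$ and $(41,5)$. In each case $k(r+1)$ divides $210$.
Let $V_r$ be the additive group $(\bF_{r^2})^k$, let $\omega_r$ generate $\bF_{r^2}^{\,*}$, and let $W_r$
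be the subgroup of index $r$ in $V_r$ consisting of all $(x_1,\dots,x_k)$ with $x_1\in\bF_r$.
Put $V=V_{13}\times V_{29}\times V_{41}$ and $W=W_{13}\times W_{29}\times W_{41}$, and let $\sigma$ be the
automorphism of $V$ that acts on $V_r$ by
$$
(x_1,x_2,\dots,x_k)\ \mapsto\ (x_2,\dots,x_k,\omega_r x_1).
$$
Then $\sigma^k$ acts on $V_r$ as multiplication by $\omega_r$, and $\sigma$ has order $k(r^2-1)$ on $V_r$.
These orders are $504$, $5880$ and $8400$, so $\sigma$ has order $2^4\,3^2\,5^2\,7^2$.

As $k(r+1)$ divides $210$, the element $\sigma^{210}$ acts on $V_r$ as a scalar from $\bF_r$, and so
preserves $W$. Hence $H=W\langle\sigma^{210}\rangle$ is a subgroup of $G=V\rtimes\langle\sigma\rangle$,
of index $210\cdot13\cdot29\cdot41$.
Every element of $W_r\cap\omega_rW_r$ has $x_1=0$, so the conjugates of $W$ intersect trivially.
The core of $H$ therefore meets $V$ trivially, and so centralises $V$. But $V$ is its own centraliser
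in $G$, and thus $G$ acts faithfully on the cosets of $H$.

It remains to show that every element $g$ of prime order is conjugate to an element of $H$.
If the order is $r\in\{13,29,41\}$, then $g\in V_r$, and multiplication by a suitable power of
$\omega_r$ takes $g$ into $W_r$. Otherwise the order is $2$, $3$, $5$ or $7$, and by Sylow's theorem
$g$ is conjugate to an element of the cyclic group $\langle\sigma\rangle$.
That element lies in the subgroup $\langle\sigma^{210}\rangle$, since this subgroup has order $840$.
\end{proof}

\section{Transitive groups of generic degree}
\label{groups}

Throughout this section, $n$ is a $y$-generic integer, and $G$ is a \emph{minimal transitive} group on a
set $\Omega$ of size $n$, meaning that $G$ is transitive but none of its proper subgroups is.
Recall that the orbits of a normal subgroup of a transitive group all have the same length, and so the
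orbit lengths of a subnormal subgroup divide the degree.

First we determine the large composition factors of $G$.

\begin{Lemma}
\label{lem:simple}
Let $N/K=T_1\times\dots\times T_k$ be a chief factor of $G$, where the $T_i$ are copies of a non-abelian
simple group $T$ that has no proper subgroup of index at most $y$.
Then $T\cong\PSL(2,\ell)$ for some prime $\ell$, where $\ell+1$ divides $n$ and exceeds $y$.
Moreover, each $K$-orbit is moved by exactly one of the $T_i$, and its stabiliser in that $T_i$ has
order dividing $\ell(\ell-1)$.
\end{Lemma}
\begin{proof}
We begin with a consequence of minimality:
\begin{itemize}
\item[$(*)$] there is no subgroup $Y$ with $K<Y<N$ such that $Y$ has the same orbits as $N$ and every
$G$-conjugate of $Y$ is an $N$-conjugate of $Y$.
\end{itemize}
Indeed for such a $Y$, the Frattini argument gives $G=N_G(Y)N$. Then $N_G(Y)$ is transitive, and so $Y$ is
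normal in $G$, which is impossible because $N/K$ is a chief factor.

Let $\Sigma$ be the set of $K$-orbits. If $N$ acted trivially on $\Sigma$, then the preimage of a Sylow
$2$-subgroup of $N/K$ would contradict $(*)$. Hence all orbits of $N$ on $\Sigma$ are non-trivial.

Next, let $L$ be any proper subgroup of $T$ whose index divides $n$. For example, $L$ could be a point
stabiliser in a non-trivial orbit of some $T_i$ on $\Sigma$.
If $M$ is a maximal subgroup containing $L$, then $d=|T:M|$ is a divisor of $n$ greater than $y$, so by
(G1) the action of $T$ on the cosets of $M$ is standard. Thus either $T=A_d$ and $M=A_{d-1}$, or
$T=\PSL(2,\ell)$ with $\ell=d-1$ prime and $|M|=\ell(\ell-1)/2$.
Since $d>10$, the group $T$ determines $d$. In particular, $d$ divides $|T:L|$ for every such $L$.
Also $L\ne1$, because $T$ has maximal subgroups of other indices.

Now let $\Lambda$ be an orbit of $N$ on $\Sigma$, and suppose two of the factors, say $T_1$ and $T_2$, act
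non-trivially on $\Lambda$. The orbits of $T_1$ on $\Lambda$ have a common length, which is a multiple of
$d$. If $T_2$ preserves each of them, then on each it centralises a transitive group, and so induces a
semiregular group. Then $T_2$ has a regular orbit, contrary to the fact that $L\ne1$.
Otherwise $T_2$ permutes the $T_1$-orbits non-trivially, in orbits of a common length. This length
divides $n$ and so is a multiple of $d$. Then $d^2$ divides $|\Lambda|$, contrary to (G1).
Hence exactly one $T_i$ acts non-trivially on $\Lambda$, and it acts transitively.

All that remains is to eliminate the case $T=A_d$. In that case we claim that $L=M$.
If not, then $L$ lies in a maximal subgroup of $A_{d-1}$ of index $e\ge d-1$, where $de$ divides $n$.
If $e=d-1$ then $d(d-1)/2$ divides $n$, while if $e\ge d$ then $e\in\cD$, and both contradict (G1).
So every orbit of $N$ on $\Sigma$ is a natural orbit of one of the $T_i$.
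Let $X$ be a Sylow $d$-subgroup of $A_d$ if $d$ is prime, and otherwise the stabiliser in $A_d$ of a
non-trivial partition into parts of equal size. Then $X$ is a proper transitive subgroup of $A_d$, and
its conjugacy class is invariant under $\Aut(A_d)=S_d$. The preimage in $N$ of $X\times\dots\times X$ now
contradicts $(*)$.
\end{proof}

The next lemma is the precise sense in which large primes cannot act as multipliers.

\begin{Lemma}
\label{lem:nomult}
Let $p>y$ be a prime divisor of $n$, and let $\Delta$ be a block for $G$ whose size is coprime to $p$.
Then every $p$-element of $G$ that preserves $\Delta$ fixes $\Delta$ pointwise.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:simple}, every non-abelian composition factor of $G$ either embeds in $S_y$ or is
isomorphic to some $\PSL(2,\ell)$. Hence no section of $G$ is isomorphic to $A_d$ with $d>y$.

The transitive group induced on $\Delta$ by its stabiliser embeds in an iterated wreath product of
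primitive groups, each of which is a section of $G$ and has degree $d$ dividing $|\Delta|$.
If $d\le y$, then $p$ does not divide $d!$. If $d>y$, then by (G1) and the previous paragraph, the
primitive group is standard of kind (b) or (c). Its order then divides $d(d-1)(d-2)$, which is coprime
to $p$ by (G2). Thus the group induced on $\Delta$ has order coprime to $p$.
\end{proof}

Now fix a chief series $1=N_0<N_1<\dots<N_h=G$, and let $n_i$ be the number of $N_{i-1}$-orbits contained
in an $N_i$-orbit. Then $n=n_1n_2\cdots n_h$, and $N_i$ has $n_{i+1}\cdots n_h$ orbits.
Each prime divisor $p>y$ of $n$ divides exactly one of the $n_i$.

\begin{Proposition}
\label{propn:layers}
Let $p>y$ be a prime dividing $n_i$, and let $P$ be a Sylow $p$-subgroup of $N_i$. Then
\begin{itemize}
\item[{\em(a)}] $p$ does not divide $|N_{i-1}|$;
\item[{\em(b)}] $N_i/N_{i-1}$ is either an elementary abelian $p$-group, or a direct power of
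$\PSL(2,\ell)$ for some prime $\ell$ with $p\mid\ell+1$;
\item[{\em(c)}] $P$ is elementary abelian, and all of its orbits on $\Omega$ have length $p$;
\item[{\em(d)}] if $N_i$ has at most $p$ orbits, then $P$ contains a derangement.
\end{itemize}
\end{Proposition}
\begin{proof}
Write $K=N_{i-1}$ and $N=N_i$, and let $\Sigma$ be the set of $K$-orbits. These are blocks of size coprime
to $p$, so (a) follows from Lemma~\ref{lem:nomult}. Hence $P$ maps isomorphically onto a Sylow
$p$-subgroup of $N/K$. Note also that $p$ divides $|N/K|$, since $n_i$ does.

Suppose $N/K$ is abelian. Then it is an elementary abelian $p$-group isomorphic to $P$, and $n_i=p$.
Thus every $N$-orbit is made up of $p$ members of $\Sigma$, which $P$ permutes regularly, with a kernel of
index $p$. The union of at most $p$ subgroups of index $p$ has at most $p(|P|/p-1)+1<|P|$ elements.
So under the hypothesis of (d), some element of $P$ lies in none of these kernels, and it moves every
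member of $\Sigma$.

Suppose $N/K=T_1\times\dots\times T_k$ is non-abelian. As $p$ divides $|T_1|$, the group $T_1$ does not
embed in $S_y$, and so Lemma~\ref{lem:simple} applies. By (G2) with $d=\ell+1$, we find that $p$ does not
divide $\ell(\ell-1)$. Hence $p$ divides $\ell+1$, and it does so exactly once.
Therefore $P$ is a direct product of $k$ groups of order $p$, one for each $T_j$.
By the last part of Lemma~\ref{lem:simple}, each member of $\Sigma$ is moved by exactly one of these $k$
groups. So the orbits of $P$ on $\Sigma$ have length $p$, and an element of $P$ whose $k$ components are
all non-trivial moves every member of $\Sigma$.

This proves (b) and (d). Finally, the stabiliser in $P$ of a member of $\Sigma$ fixes it pointwise, by
Lemma~\ref{lem:nomult}, and so the orbits of $P$ on $\Omega$ also have length $p$.
\end{proof}

\section{The density of the elusive degrees}
\label{density}

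Part (d) of Proposition~\ref{propn:layers} is useful only for a prime that occurs near the top of the chief
series, and we have no control over the order in which the primes occur. A single gap among the prime
factors of $n$ removes this difficulty.

\begin{Proposition}
\label{propn:gap}
If $n$ is $y$-generic but not $y$-dense, then every transitive group of degree $n$ contains a derangement
of prime order greater than $y$.
\end{Proposition}
\begin{proof}
By passing to a subgroup, we may assume that the group is minimal transitive, and use the notation of
Section~\ref{groups}.
As $n$ is not $y$-dense, it has a prime factor $r>ys$, where $s$ is the product of all prime factors of $n$
less than $r$, counted with multiplicity.
Let $i$ be the largest index for which $n_i$ has a prime factor $p\ge r$. Then $p>y$.
The number $n_{i+1}\cdots n_h$ of orbits of $N_i$ has only prime factors less than $r$, so it divides $s$,
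and hence is less than $p$. By parts (c) and (d) of Proposition~\ref{propn:layers}, the subgroup $N_i$
contains a derangement of order $p$.
\end{proof}

We can now prove our main result.

\begin{Theorem}
\label{thm:density}
Let $x$ be large, and let $y$ be an integer with $(\log x)^2\le y\le x$. Then for all but
$O(x\log y/\log x)$ of the integers $n\le x$, every transitive group of degree $n$ contains a derangement
of prime order greater than $y$. In particular,
$$
E(x)=O\Bigl(\frac{x\log\log x}{\log x}\Bigr),
$$
and the set of degrees of elusive groups has density zero.
\end{Theorem}
\begin{proof}
By Proposition~\ref{propn:gap}, every exception is either not $y$-generic, or $y$-dense. There are
$O(x/\log x)$ integers of the first kind, by Proposition~\ref{propn:generic}, and $O(x\log y/\log x)$ of
the second, by Theorem~\ref{thm:saias}. For the bound on $E(x)$, take $y=\lceil(\log x)^2\rceil$.
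\end{proof}

\section{Vertex-transitive graphs of generic order}
\label{graphs}

For graphs we can say much more, because a permutation that agrees on each pair of vertices with some
automorphism is itself an automorphism. This allows us to turn different layers by different group
elements. The following lemma is close in spirit to the work of Dobson \cite{Dobson} on graphs of order
$n$ with $\gcd(n,\phi(n))=1$ that admit a soluble transitive group.

\begin{Lemma}
\label{lem:rotation}
Let $p_1,\dots,p_t$ be distinct primes such that $p_j\nmid p_i-1$ for all $i$ and $j$.
For each $i$, let $P_i$ be an elementary abelian $p_i$-group of automorphisms of a digraph $\Gamma$, with
all orbits of length $p_i$, and suppose $P_j$ normalises $P_i$ whenever $i<j$.
Then $\Gamma$ has a semiregular automorphism of order $p_1p_2\cdots p_t$.
\end{Lemma}
\begin{proof}
We construct automorphisms $\rho_1,\dots,\rho_t$ in turn, so that $\rho_i$ is a derangement of order $p_i$
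that centralises
$$
H_i=\langle\,\rho_1,\dots,\rho_{i-1},\,P_i,\dots,P_t\,\rangle.
$$
Suppose $\rho_1,\dots,\rho_{i-1}$ have been found. They are central in $H_i$, so $P_i$ is normal in $H_i$,
and every prime divisor of $|H_i|$ is one of the $p_j$. Write $P=P_i$ and $p=p_i$.

Each vertex-stabiliser $W$ in $P$ is the kernel of an epimorphism $P\to\bZ_p$. An element of $H_i$ that
normalises $W$ acts on $P/W$ by a multiplier whose order divides both $|H_i|$ and $p-1$, and this
multiplier must be $1$. Hence we can choose one epimorphism $\varphi_W$ with kernel $W$ for every such $W$,
in such a way that
$$
\varphi_{W^h}(g^h)=\varphi_W(g)\quad\hbox{for all } g\in P \hbox{ and all } h\in H_i.
$$
For a vertex $v$ with stabiliser $W$ in $P$, let $\rho_i$ take $v$ to $v^g$, where $g$ is any element of
$P$ with $\varphi_W(g)=1$. This is well-defined, it induces a $p$-cycle on every orbit of $P$, and by the
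displayed equation it commutes with $H_i$.

For any two vertices, with stabilisers $W$ and $W'$, the maps $\varphi_W$ and $\varphi_{W'}$ are either
equal or linearly independent. So there is some $g\in P$ with $\varphi_W(g)=\varphi_{W'}(g)=1$, and
$\rho_i$ agrees with $g$ on both vertices. Thus $\rho_i$ is an automorphism of $\Gamma$.

Finally, the $\rho_i$ commute, so their product generates a cyclic group of order $p_1\cdots p_t$.
Its subgroups of prime order are the $\langle\rho_i\rangle$, which have no fixed points, and hence it is
semiregular.
\end{proof}

\begin{Theorem}
\label{thm:rotation}
Let $n$ be $y$-generic, and let $s$ be the largest divisor of $n$ with no prime factor greater than $y$.
Then every vertex-transitive graph or digraph of order $n$ has a semiregular automorphism with exactly
$s$ cycles.
\end{Theorem}
\begin{proof}
Let $G$ be a minimal transitive group of automorphisms, with a chief series as in Section~\ref{groups},
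and let $\pi_i$ be the (possibly empty) set of primes greater than $y$ that divide $n_i$.
By Proposition~\ref{propn:layers}, the order of $N_{i-1}$ is divisible by no prime in $\pi_i$.
Also $N_i/N_{i-1}$ has an abelian Hall $\pi_i$-subgroup, since $\PSL(2,\ell)$ has a cyclic subgroup of
order $(\ell+1)/2$.

We define subgroups $G=X_0\ge X_1\ge\dots\ge X_h$ with $X_iN_i=G$, as follows.
Given $X_{i-1}$, the group $X_{i-1}\cap N_i$ maps onto $N_i/N_{i-1}$, with kernel contained in $N_{i-1}$.
By the Schur--Zassenhaus theorem it has an abelian Hall $\pi_i$-subgroup $Q_i$, and this is also a Hall
$\pi_i$-subgroup of $N_i$. By a theorem of Wielandt \cite{Wielandt}, in a group with a nilpotent Hall
$\pi_i$-subgroup all Hall $\pi_i$-subgroups are conjugate. So if $X_i$ is the normaliser of $Q_i$ in
$X_{i-1}$, then the Frattini argument gives $X_{i-1}=X_i(X_{i-1}\cap N_i)$, and hence $X_iN_i=G$.

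For $i<j$ we have $Q_j\le X_i$, so $Q_j$ normalises every Sylow subgroup of $Q_i$.
Now list the non-trivial Sylow subgroups of $Q_1$, then those of $Q_2$, and so on.
By Proposition~\ref{propn:layers}(c) and (G2), this list satisfies the hypotheses of
Lemma~\ref{lem:rotation}, and the product of the primes involved is $n/s$.
\end{proof}

In other words, the vertices can be labelled with $\bZ_s\times\bZ_{n/s}$ in such a way that adding $1$ to
the second coordinate is an automorphism, just as in a $GI$-graph.

\begin{Corollary}
\label{cor:graphs}
For all $n$ outside a set of density zero, every vertex-transitive graph or digraph of order $n$ has a
semiregular automorphism with at most $\exp((\log\log n)^2)$ cycles.
\end{Corollary}
\begin{proof}
Take $y=\lceil(\log x)^2\rceil$, and define $s=s(n)$ as in Theorem~\ref{thm:rotation}. Then
$$
\sum_{n\le x}\log s(n)\ \le\ x\sum_{p\le y}\frac{\log p}{p-1}\ =\ O(x\log\log x).
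$$
Hence only $O(x/\log\log x)$ integers $n$ between $\sqrt x$ and $x$ satisfy
$\log s(n)>(\log\log n)^2$. Now apply Proposition~\ref{propn:generic} and Theorem~\ref{thm:rotation}.
\end{proof}

\section{Additional remarks}
\label{conclusion}

Corollary~\ref{cor:lower} shows that the bound in Theorem~\ref{thm:density} cannot be improved to
$O(x^{1-\varepsilon})$ for any $\varepsilon>0$, even for soluble groups. We have not determined the exact
order of magnitude of $E(x)$, however.

The main loss in the upper bound comes from the $y$-dense integers, which we discard because we use only
the fact that a vector space over $\bF_p$ is not a union of $p$ hyperplanes.
A substantial improvement seems to require knowing when such a space can be covered by a single orbit of
hyperplanes of given length. Both constructions in Section~\ref{constructions} rest on covers of this kind.

Finally, Theorem~\ref{thm:squarefree} depends on a numerical coincidence among the factors of $r\pm1$
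for $r=13$, $29$ and $41$. We do not know whether there are infinitely many square-free elusive degrees,
or whether any of them is odd.

\end{document}
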